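\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\numberwithin{equation}{section}

\title[The width of embedded circles: a short proof]{A short proof of the min-max theorems for the width of embedded circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two min-max theorems of Ambrozio, Montezuma and Santos: the width of an embedded circle is a critical value of the distance between its points, and, for the boundary of a totally convex disc without stable free boundary geodesics, it is the least positive one and is realised by special configurations of geodesics. Gradient-like flows and curve shortening are replaced by the components of a sublevel set of a function of two variables, and by the quadrangle inequality. The argument also answers a question of the same authors about the geodesics that exist when no stability assumption is made.
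\end{abstract}

\maketitle

\section{Introduction}

\subsection{Double normals of convex plane curves} A chord of a smooth convex plane curve that is perpendicular to the curve at both ends is called a double normal. The longest double normal measures the diameter of the curve, and the shortest one measures its width. Thus the width is the least positive critical value of the distance between two points of the curve.

Ambrozio, Montezuma and Santos \cite{AMS} extended this picture to circles in Riemannian manifolds, where the distance need not be smooth. Their main results are an existence theorem and a classification theorem, Theorems A and B below. We show that both follow from elementary properties of one function on a strip of the plane.

\subsection{Critical pairs and the width} The following notions are those of \cite{AMS}. Let $\Gamma$ be a smoothly embedded circle in a complete Riemannian manifold $(M,g)$ with distance $d$. Geodesics have unit speed, and $v^T$ is the component of a vector $v$ tangent to $\Gamma$.

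In the spirit of Grove and Shiohama \cite{GroShi}, a pair $\{p,q\}$ of distinct points of $\Gamma$ is \textit{regular} if some $(v_1,v_2)\in T_p\Gamma\times T_q\Gamma$ satisfies
\begin{equation*}
\langle v_2,\gamma'(a)\rangle-\langle v_1,\gamma'(0)\rangle<0
\end{equation*}
for all minimising geodesics $\gamma:[0,a]\to M$ from $p$ to $q$. Otherwise it is \textit{critical}. Such a geodesic is \textit{free boundary} if $\gamma'(0)^T$ and $\gamma'(a)^T$ vanish. Two of them, $\gamma_1$ and $\gamma_2$, are \textit{simultaneously stationary} if, for some $k>0$,
\begin{equation*}
\gamma_1'(0)^T=-k\,\gamma_2'(0)^T\quad\text{and}\quad\gamma_1'(a)^T=-k\,\gamma_2'(a)^T.
\end{equation*}

For a free boundary geodesic $\gamma$, the second variation of length among curves with ends on $\Gamma$ is a quadratic form $Q$. It acts on the normal fields along $\gamma$ that are tangent to $\Gamma$ at both ends. The \textit{index} of $\gamma$ is the index of $Q$, and $\gamma$ is \textit{stable} if its index is zero.

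A \textit{sweepout} consists of two continuous paths $p_r,q_r\in\Gamma$, $r\in[0,1]$, with $p_0=q_0$ and $p_1=q_1$, that bound closed arcs $C_r\subset\Gamma$ going continuously from $C_0=\{p_0\}$ to $C_1=\Gamma$. Continuity of the arcs refers to the length of the symmetric difference. The \textit{width} of $\Gamma$ is
\begin{equation*}
\mathcal{S}(\Gamma)=\inf_{\text{sweepouts}}\ \max_{r\in[0,1]}d(p_r,q_r).
\end{equation*}

\subsection{The existence theorem} The first result holds in every dimension.

\begin{thmA}[\cite{AMS}]
The width of a smoothly embedded circle $\Gamma$ in a complete Riemannian manifold is positive, and it equals $d(p,q)$ for some critical pair $\{p,q\}\subset\Gamma$.
\end{thmA}

\subsection{Totally convex discs} Now let $\Gamma=\partial\Omega$, where $\Omega$ is a compact disc with smooth boundary in a complete surface. Suppose that $\Omega$ is \textit{totally convex}, meaning that no geodesic between two of its points leaves it. We use the hypothesis
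\begin{equation*}
(\star)\quad\textit{no free boundary minimising geodesic of $\Omega$ is stable.}
\end{equation*}
In \cite{AMS} this is required of non-minimising free boundary geodesics too, so the statement below contains theirs. (The index is defined there for geodesics that touch $\partial\Omega$ only at their ends. For free boundary geodesics this is automatic, because $\partial\Omega$ is convex.)

\begin{thmB}[\cite{AMS}]
Let $\Omega$ be a totally convex disc satisfying $(\star)$, and let $\{p,q\}\subset\partial\Omega$, $p\neq q$, be a critical pair. Then $d(p,q)\geq\mathcal{S}(\partial\Omega)$. In the case of equality:
\begin{itemize}
\item[$i)$] Every free boundary minimising geodesic from $p$ to $q$ has index one.
\item[$ii)$] Two distinct minimising geodesics $\gamma_1,\gamma_2:[0,a]\to\Omega$ from $p$ to $q$, neither of which is free boundary, are simultaneously stationary whenever
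\begin{equation*}
\langle\gamma_1'(0)^T,\gamma_2'(0)^T\rangle\leq0\quad\text{and}\quad\langle\gamma_1'(a)^T,\gamma_2'(a)^T\rangle\leq0.
\end{equation*}
\end{itemize}
\end{thmB}

\subsection{What survives without $(\star)$} It is asked in \cite[Section 1.11]{AMS} whether every totally convex disc contains a free boundary minimising geodesic of index at most one, or else two simultaneously stationary minimising geodesics. One more paragraph of argument shows that it does, and that neither the disc nor the dimension matters.

\begin{thmC}
Every smoothly embedded circle $\Gamma$ in a complete Riemannian manifold has two points at distance $\mathcal{S}(\Gamma)$ that are joined by a free boundary minimising geodesic of index at most one, or by two simultaneously stationary minimising geodesics.
\end{thmC}

\subsection{Comparison with earlier work} We know of no proofs of Theorems A and B other than the original ones. Their techniques were adapted to spheres in \cite{MonRib}, and the width was studied further in \cite{AMM}.

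In \cite{AMS}, Theorem A is obtained by building a gradient-like flow and deforming sweepouts with it. Here we locate the critical pair directly, on the boundary of a component of a sublevel set.

For Theorem B we keep the plan of \cite{AMS}, which its authors relate to \cite{MarNev}: find a sweepout that peaks at a given critical pair, and then try to go around the peak. They carry it out with curves in $\Omega$. This takes an analysis of the angles of the outermost minimising geodesics, an eigenvalue problem, two applications of Birkhoff's shortening process, auxiliary minimisations in regions bounded by possibly immersed geodesics, and two surgeries on sweepouts (\cite{AMS}, Proposition 2.7, Lemma 4.2 and Propositions 4.4--4.7). Our main observation is that the distance, restricted to the ends of the subarcs of a critical arc, has no positive local minimum. These subarcs form a triangle, so the sweepout comes from minimising a continuous function on a compact subset of the plane.

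Several ingredients are borrowed. That $(\star)$ excludes local minima, and that an unstable geodesic can be shortened by pushing it to one side, is used in \cite[Propositions 2.9 and 4.3]{AMS}. The quadrangle inequality goes back to Monge, and is a standard tool for planar graphs \cite{ChaOph} and twist maps \cite{Ban}. The description of mountain passes through components of sublevel sets is classical \cite{Hof,PucSer,GhoPre,LewPan}, and so is the formula for one-sided derivatives of the distance (see \cite{FOV}). We prove what we need of all this. We take for granted only the first and second variation formulae, the compactness of minimising geodesics, and the fact that two paths in a disc meet when their ends alternate along its boundary.

\subsection{Plan for the paper} Section \ref{secstrip} transfers the problem to a strip. Theorems A, B and C are proved in Sections \ref{secminmax}, \ref{secdisc} and \ref{secgeneral}, respectively. Section \ref{secdisc} does not depend on Section \ref{secminmax}.

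\section{The distance as a function on a strip}\label{secstrip}

Let $\ell$ be the length of $\Gamma$, and let $c:\mathbb{R}\to\Gamma$ be a parametrisation by arc length. Define
\begin{equation*}
f(s,t)=d(c(s),c(t))\quad\text{on}\quad\Sigma=\{(s,t)\in\mathbb{R}^2: s\leq t\leq s+\ell\}.
\end{equation*}
The function $f$ vanishes exactly on the edges $E_0=\{t=s\}$ and $E_1=\{t=s+\ell\}$. It is invariant under $\rho(s,t)=(t,s+\ell)$, which exchanges the edges. The map $\rho^2$ is a translation, and $\Sigma/\rho^2$ is compact. A \textit{crossing} is a path in $\Sigma$ from $E_0$ to $E_1$.

\begin{lemm}\label{lemcrossing}
The width $\mathcal{S}(\Gamma)$ is the infimum, over all crossings, of the maximum of $f$ along the crossing. It is positive.
\end{lemm}
\begin{proof}
A crossing $(s(r),t(r))$ gives a sweepout with arcs $c([s(r),t(r)])$. Conversely, given a sweepout, let $m(r)$ be the length of $C_r$. Choose $r_0<r_1$ with $m(r_0)=0$, $m(r_1)=\ell$ and $0<m<\ell$ in between. For $r\in(r_0,r_1)$, the positively oriented arc $C_r$ starts at exactly one of $p_r$ and $q_r$. Both conditions are closed in $r$, so one of them, say the first, holds throughout. Write $p_r=c(s(r))$ with $s$ continuous. Then $(s(r),s(r)+m(r))$, $r\in[r_0,r_1]$, is a crossing made of pairs of the sweepout. Finally, every crossing meets the line $t=s+\ell/2$, where $f$ has a positive minimum.
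\end{proof}

Let $z=(s,t)$ be an interior point of $\Sigma$. Denote by $G(z)$ the compact set of minimising geodesics $\gamma:[0,a]\to M$ from $c(s)$ to $c(t)$, and put
\begin{equation*}
\xi_\gamma=\big(-\langle\gamma'(0),c'(s)\rangle,\ \langle\gamma'(a),c'(t)\rangle\big),\qquad f'(z;v)=\min_{\gamma\in G(z)}\xi_\gamma\cdot v\quad(v\in\mathbb{R}^2).
\end{equation*}
We call $z$ critical when $\{c(s),c(t)\}$ is. The definitions now read as follows:
\begin{itemize}
\item $z$ is critical if and only if $f'(z;v)\leq0$ for all $v$;
\item $\gamma$ is free boundary if and only if $\xi_\gamma=0$;
\item $\gamma_1$ and $\gamma_2$ are simultaneously stationary if and only if $\xi_{\gamma_1}=-k\xi_{\gamma_2}$ for some $k>0$.
\end{itemize}

Fix $\gamma\in G(z)$. For a field $X$ along $\gamma$ with $X(0)=v_1c'(s)$ and $X(a)=v_2c'(t)$, write $\partial X=(v_1,v_2)$. Let $V$ be a finite-dimensional space of such fields. Using the exponential map of an auxiliary metric for which $c$ is a geodesic, we obtain curves $\exp_\gamma X$ from $c(s+v_1)$ to $c(t+v_2)$. Their lengths are smooth in $X\in V$ near $0$, and bound $f(z+\partial X)$ from above. Choosing $V$ so that $\partial:V\to\mathbb{R}^2$ is bijective, the first variation formula gives
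\begin{equation}\label{eqfirst}
f(z+v)\leq f(z)+\xi_\gamma\cdot v+O(|v|^2).
\end{equation}
If $\gamma$ is free boundary and $V$ consists of normal fields, the second variation formula gives
\begin{equation}\label{eqsecond}
f(z+\partial X)\leq f(z)+\tfrac12Q(X,X)+O(|X|^3),\qquad X\in V.
\end{equation}

\begin{lemm}\label{lemderivative}
Let $z$ be an interior point of $\Sigma$.
\begin{itemize}
\item[$a)$] The number $f'(z;v)$ is the right derivative of $h\mapsto f(z+hv)$ at $0$.
\item[$b)$] If $f'(z;v)>0$, there is $h_0>0$ such that $f(w-hv)<f(w)$ for all $w$ near $z$ and all $h\in(0,h_0]$.
\item[$c)$] If $f'(z;\cdot)<0$ on a compact set $J$, there is $h_0>0$ such that $f(z+hv)<f(z)$ for all $v\in J$ and all $h\in(0,h_0]$.
\end{itemize}
\end{lemm}
\begin{proof}
Let $w_k\to z$ and $h_k\downarrow0$, and put $m_k=(f(w_k+h_kv)-f(w_k))/h_k$. The function $h\mapsto f(w_k+hv)-m_kh$ has equal values at $0$ and $h_k$, so its minimum on $[0,h_k]$ is attained at some $\tau_k>0$. Pick $\gamma_k\in G(w_k+\tau_kv)$. Comparing $\tau_k$ with slightly smaller values of $h$ by means of \eqref{eqfirst}, we get $\xi_{\gamma_k}\cdot v\leq m_k$. Every subsequence of $\gamma_k$ accumulates at an element of $G(z)$, so
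\begin{equation*}
\liminf m_k\geq f'(z;v).
\end{equation*}
This proves $b)$ and, together with \eqref{eqfirst}, also $a)$. For $c)$, cover $J$ by finitely many half-planes $\{v:\xi_\gamma\cdot v<0\}$, $\gamma\in G(z)$. The minimum of these finitely many linear functions is at most some $-\eta<0$ on $J$, so \eqref{eqfirst} gives $f(z+hv)\leq f(z)-\eta h+O(h^2)$ uniformly on $J$.
\end{proof}

\begin{lemm}\label{lemindex}
If $G(z)$ contains a free boundary geodesic of index at least two, then $z$ is a strict local maximum of $f$.
\end{lemm}
\begin{proof}
Let $V$ be a two-dimensional space on which $Q$ is negative definite. By \eqref{eqsecond}, $f(z+\partial X)<f(z)$ for all small $X\neq0$ in $V$. In particular $\partial:V\to\mathbb{R}^2$ is injective, and hence onto.
\end{proof}

\section{The min-max theorem}\label{secminmax}

By Lemma \ref{lemcrossing}, Theorem A is contained in the next statement. Its last clause is needed only for Theorem C.

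\begin{thm}\label{thmAbis}
There is a critical point $z$ with $f(z)=\mathcal{S}(\Gamma)$ that is not a strict local maximum of $f$.
\end{thm}
\begin{proof}
Put $\lambda=\mathcal{S}(\Gamma)$ and $U=\{f<\lambda\}$. The components of $U$ are open in $\Sigma$ and path connected. Let $A$ be the one containing $E_0$; it is invariant under $\rho^2$. By Lemma \ref{lemcrossing}, $U$ contains no crossing, so $A$ misses $E_1$. As $U$ contains a band of constant width along $E_1$, the Euclidean distance from $A$ to $E_1$ is positive.

Therefore, for small $\delta>0$, every crossing meets the set of points of $\Sigma$ at distance $\delta$ from $A$. This set is compact modulo $\rho^2$, so $f$ attains a minimum on it, which is at most $\lambda$ by Lemma \ref{lemcrossing}. Letting $\delta\to0$ and translating the minimisers, we find
\begin{equation*}
y_k\to z\in\overline{A}\quad\text{with}\quad y_k\notin\overline{A}\quad\text{and}\quad f(y_k)\leq\lambda.
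\end{equation*}
Being a boundary point of a component of $U$, the point $z$ satisfies $f(z)=\lambda$.

Suppose that $f'(z;v)>0$ for some $v$. Take $h_0$ from Lemma \ref{lemderivative} $b)$, and a disc $B\subset U$ centred at $z-h_0v$. For every $w$ near $z$ with $f(w)\leq\lambda$, the segment $\{w-hv:0<h\leq h_0\}$ lies in $U$ and ends in $B$. Choosing $w\in A$ shows that $B\subset A$. Choosing $w=y_k$ then shows that $y_k\in\overline{A}$, a contradiction. So $z$ is critical.

If $z$ were a strict local maximum, a punctured disc around $z$ would lie in $U$. It would meet $A$, hence lie in $A$, and yet contain some $y_k$.
\end{proof}

\section{The boundary of a totally convex disc}\label{secdisc}

In this section $\Gamma=\partial\Omega$, where $\Omega$ is a totally convex disc satisfying $(\star)$. We start with the quadrangle inequality.

\begin{lemm}\label{lemquadrangle}
If $s\leq s'\leq t'\leq t\leq s+\ell$, then
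\begin{equation*}
f(s,t)+f(s',t')\leq f(s,t')+f(s',t).
\end{equation*}
\end{lemm}
\begin{proof}
By continuity we may assume that the four points of $\Gamma$ are distinct. Take minimising geodesics from $c(s)$ to $c(t')$ and from $c(s')$ to $c(t)$. They lie in $\Omega$ and their ends alternate, so they meet. Switching from one to the other at a common point gives paths from $c(s)$ to $c(t)$ and from $c(s')$ to $c(t')$, with the same total length.
\end{proof}

The vectors $e_1=(1,0)$ and $e_2=(0,-1)$ shrink the arc $c([s,t])$ at its first and at its last end, respectively. Put $e=e_1+e_2$. Apply Lemma \ref{lemquadrangle} with $s'=s+h$, with $t'=t-h$, or with both, and let $h\downarrow0$. By Lemma \ref{lemderivative} $a)$, every interior point $z=(s,t)$ satisfies
\begin{align}
f'((s,t');e_1)&\leq f'(z;e_1)\qquad\text{for } s<t'\leq t,\label{eqside1}\\
f'((s',t);e_2)&\leq f'(z;e_2)\qquad\text{for } s\leq s'<t,\label{eqside2}\\
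f'(z;e)&\leq f'(z;e_1)+f'(z;e_2).\label{eqboth}
\end{align}

The subarcs of $c([s,t])$ are parametrised by the triangle
\begin{equation*}
\Delta(z)=\{(s',t'):s\leq s'\leq t'\leq t\},
\end{equation*}
whose hypotenuse lies in $E_0$.

\begin{lemm}\label{lemdescent}
Let $z$ be an interior point of $\Sigma$ with $f'(z;e_1)\leq0$ and $f'(z;e_2)\leq0$.
\begin{itemize}
\item[$a)$] Either $f'(z;e)<0$, or else $f'(z;e_1)=f'(z;e_2)=0$ and $G(z)$ contains a free boundary geodesic.
\item[$b)$] There is a vector $v$ such that $z+hv\in\Delta(z)$ and $f(z+hv)<f(z)$ for all small $h>0$.
\end{itemize}
\end{lemm}
\begin{proof}
If $f'(z;e)<0$, take $v=e$. Otherwise, all three terms in \eqref{eqboth} vanish. Then some $\gamma\in G(z)$ has $\xi_\gamma\cdot e=0$, while $\xi_\gamma\cdot e_1\geq0$ and $\xi_\gamma\cdot e_2\geq0$. Hence $\xi_\gamma=0$, which proves $a)$.

Let $\nu$ be the unit normal field along this $\gamma$ with $\nu(0)=c'(s)$. Since $\Omega$ is orientable, and $\gamma'$ points inwards at $0$ and outwards at $a$, we have $\nu(a)=-c'(t)$. With $K$ the Gaussian curvature and $\kappa$ the geodesic curvature of $\partial\Omega$,
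\begin{equation*}
Q(\varphi\nu,\varphi\nu)=\int_0^a\big((\varphi')^2-K\varphi^2\big)-\kappa(c(s))\,\varphi(0)^2-\kappa(c(t))\,\varphi(a)^2.
\end{equation*}
By $(\star)$, this is negative for some smooth $\varphi$. Replacing $\varphi$ by $\sqrt{\varphi^2+\varepsilon}$ does not increase $|\varphi'|$ and changes the other terms by $O(\varepsilon)$, so we may assume $\varphi>0$. By \eqref{eqsecond}, the vector $v=\partial(\varphi\nu)=\varphi(0)e_1+\varphi(a)e_2$ satisfies $b)$.
\end{proof}

The next proposition takes the place of curve shortening.

\begin{prop}\label{proptriangle}
Let $z$ be a critical point in the interior of $\Sigma$. Then every point of $\Delta(z)\cap\{f<f(z)\}$ can be joined to $E_0$ by a path in that set.
\end{prop}
\begin{proof}
Let $W$ be a component of the set. It is open in $\Delta(z)$ and path connected, and $f=f(z)$ on its relative boundary. So the minimum of $f$ on $\overline{W}$ is attained at a point $w=(s',t')\in W$, which is a local minimum of $f$ restricted to $\Delta(z)$. We show that $w\in E_0$.

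Suppose not, so that $w$ is an interior point of $\Sigma$, and write $z=(s,t)$. We claim that $f'(w;e_1)\leq0$. If $s'=s$, this follows from \eqref{eqside1}, because $z$ is critical. If $s'>s$, then $w$ can move in the direction $-e_1$ within $\Delta(z)$. Hence $f'(w;-e_1)\geq0$, that is, $\xi_\gamma\cdot e_1\leq0$ for all $\gamma\in G(w)$, and the claim holds again. In the same way, using \eqref{eqside2}, we get $f'(w;e_2)\leq0$. Now Lemma \ref{lemdescent} $b)$ gives points of $\Delta(w)\subset\Delta(z)$, arbitrarily close to $w$, where $f<f(w)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Represent $\{p,q\}$ by a critical point $z=(s,t)$, and put $\lambda=f(z)$ and $U=\{f<\lambda\}$. Consider the triangles
\begin{equation*}
\Delta_0=\Delta(z),\qquad\Delta_1=\rho^{-1}\big(\Delta(\rho(z))\big)=\{(s',t'):s'\leq s,\ t\leq t'\leq s'+\ell\}.
\end{equation*}
Apply Lemma \ref{lemdescent} $b)$ and Proposition \ref{proptriangle} to the critical points $z$ and $\rho(z)$. For $j=0,1$, we find that $\Delta_j$ contains a segment issuing from $z$ that lies in $U$ except for $z$, and that every point of $\Delta_j\cap U$ is joined to $E_j$ within $U$. Concatenating, we obtain a crossing on which $f\leq\lambda$. Hence $\mathcal{S}(\partial\Omega)\leq\lambda$.

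Assume now that equality holds. Then $U$ contains no crossing, and so
\begin{equation}\label{eqnopath}
\textit{no path in $U$ joins $\Delta_0$ to $\Delta_1$.}
\end{equation}
Note that $z+he\in\Delta_0$ and $z-he\in\Delta_1$ for small $h>0$.

$i)$ The index is positive by $(\star)$. If it were at least two, a punctured disc around $z$ would lie in $U$ by Lemma \ref{lemindex}, against \eqref{eqnopath}.

$ii)$ Write $\xi_{\gamma_i}=(\alpha_i,\beta_i)$. These vectors are non-zero, with $\alpha_1\alpha_2\leq0$ and $\beta_1\beta_2\leq0$. We first check that $f'(z;e)<0$. If not, Lemma \ref{lemdescent} $a)$ gives a free boundary $\gamma\in G(z)$, and also $\alpha_1,\alpha_2\geq0$. Then some $\alpha_i$ vanishes, so $\gamma_i$ and $\gamma$ both leave $c(s)$ along the inner normal. Having the same length, they coincide, although $\gamma_i$ is not free boundary. The same argument at $\rho(z)$ gives $f'(z;-e)<0$.

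Suppose that $\xi_{\gamma_1}$ and $\xi_{\gamma_2}$ are linearly independent. On the circle $|v|=|e|$, the set where $f'(z;v)<0$ is the union of the open half-circles $H_\gamma=\{\xi_\gamma\cdot v<0\}$, over the $\gamma\in G(z)$ with $\xi_\gamma\neq0$. Two open half-circles meet unless they are opposite. Thus $H_{\gamma_1}$ meets $H_{\gamma_2}$, and every $H_\gamma$ meets one of the two. The union is therefore connected, and contains a compact arc $J$ from $e$ to $-e$. By Lemma \ref{lemderivative} $c)$, the arc $z+hJ$ lies in $U$ for small $h>0$, against \eqref{eqnopath}.

So $\xi_{\gamma_1}$ and $\xi_{\gamma_2}$ are proportional. They are non-zero and $\xi_{\gamma_1}\cdot\xi_{\gamma_2}\leq0$, so the factor is negative. That is, $\gamma_1$ and $\gamma_2$ are simultaneously stationary.
\end{proof}

\section{Geodesics realising the width of an arbitrary circle}\label{secgeneral}

We return to a smoothly embedded circle in any complete manifold.

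\begin{proof}[Proof of Theorem C]
Let $z$ be given by Theorem \ref{thmAbis}. If $G(z)$ contains a free boundary geodesic, its index is at most one by Lemma \ref{lemindex}. Assume then that $\xi_\gamma\neq0$ for all $\gamma\in G(z)$.

As $z$ is not a strict local maximum, Lemma \ref{lemderivative} $c)$ shows that some unit vector $v$ has $f'(z;v)\geq0$, that is, $\xi_\gamma\cdot v\geq0$ for all $\gamma\in G(z)$. Let $n$ be a unit vector orthogonal to $v$. As $z$ is critical, for each $\varepsilon>0$ some $\gamma\in G(z)$ has $\xi_\gamma\cdot(v+\varepsilon n)\leq0$, and so
\begin{equation*}
0\leq\xi_\gamma\cdot v\leq-\varepsilon\,\xi_\gamma\cdot n.
\end{equation*}
Letting $\varepsilon\to0$, compactness gives $\gamma_1\in G(z)$ with $\xi_{\gamma_1}\cdot v=0$ and $\xi_{\gamma_1}\cdot n\leq0$. Being non-zero, $\xi_{\gamma_1}$ is a negative multiple of $n$. Replacing $n$ by $-n$ gives $\gamma_2\in G(z)$ such that $\xi_{\gamma_2}$ is a positive multiple of $n$. These two geodesics are simultaneously stationary.
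\end{proof}

\end{document}
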